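\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bmx}{\boldsymbol{x}}
\newcommand{\bmz}{\boldsymbol{z}}
\newcommand{\bmX}{\boldsymbol{X}}
\newcommand{\bmZ}{\boldsymbol{Z}}
\newcommand{\bmy}{\boldsymbol{y}}
\newcommand{\bmY}{\boldsymbol{Y}}
\newcommand{\bmv}{\boldsymbol{v}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\sect}[1]{\vskip 0.45in \noindent {\bf #1}\par\nopagebreak\smallskip\noindent}
\newcommand{\thm}[1]{\vskip 0.25in \noindent {\bf #1 }}
\newcommand{\pf}[1]{\vskip 0.30in \noindent {\it #1}\par\nopagebreak\smallskip\noindent}
\newcommand{\prt}{\par\smallskip\noindent}

\begin{document}

\begin{center}
{\bf An Isotonic Net Reclassification Improvement Statistic}
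\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.25in

\noindent {\bf ABSTRACT}
\newline The continuous net reclassification improvement (NRI) can give credit to a new factor that has no predictive value. The modified NRI corrects this when two nested parametric models hold. In this work the problem is solved without a parametric model, a link function, or calibrated risks. Only the order in which the base model places the subjects is used. Among all statistics that bound the influence of each subject and give no expected credit when the true risks agree with this order, exactly one has the largest expected value whenever the expanded model ranks the subjects correctly. It is a net count of upward and downward moves, termed the isotonic NRI. It is a proper change score at every sample size, Fisher's exact test is valid for it however the expanded model was trained, and it yields a distribution-free lower confidence bound for the incremental value. When both risk scores rank correctly but have unknown links, its population value is estimated at the rate $n^{-1/2}$, uniformly over all distributions and including the null. In the same model the best possible rate for the modified NRI is $n^{-1/3}$, up to a logarithmic factor, and the NRI has no uniformly consistent estimate.

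\vskip 0.25in

\noindent {\bf KEYWORDS}
\newline Exact test, Isotonic regression, $L_1$ distance, Minimax rate, Miscalibration, Proper score

\sect{1. INTRODUCTION}
A new biomarker is usually judged by what it adds to a risk model that is already in clinical use. Neither the existing model nor its proposed replacement is likely to be exactly right. The first was often developed in another population, and the second may be the output of a learning algorithm. A measure of incremental value should therefore separate new information from the effects of model error. The net reclassification improvement (NRI) of Pencina et al. (2008, 2011) does not do so. It can be inflated by miscalibration, and it is often positive and statistically significant for a marker that is pure noise (Hilden and Gerds 2014; Kerr et al. 2014; Pepe et al. 2014, 2015). The change in the area under the curve ($\Delta$AUC) is unaffected by miscalibration, but its weak response to useful markers was the reason for introducing the NRI.

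Let $Y$ be a binary outcome, $\bmx$ the existing factors and $\bmz$ the new factors. The true risks are
\[ \pi = \Pr(Y=1), \qquad m(\bmx) = \Pr(Y=1|\bmx), \qquad \mu(\bmx,\bmz) = \Pr(Y=1|\bmx,\bmz). \]
Training data provide a base risk score $u(\bmx)$ and an expanded risk score $v(\bmx,\bmz)$, which are evaluated on $n$ independent test subjects. One half of the continuous NRI is
\begin{equation}
[2\bar y(1-\bar y)]^{-1} \, n^{-1}\sum_i (y_i-\bar y)\sgn(v_i-u_i).
\end{equation}
Heller (2022) replaced $y_i-\bar y$ by the score residual of the base model. For correctly specified nested binary regressions, he showed that this modified NRI (mNRI) is a proper change score and that a smoothed version has a scaled chi-square null limit. With the logistic link its population value is proportional to
\[ M = E|\mu(\bmX,\bmZ)-m(\bmX)| . \]

These results depend on the base model probabilities being right. Suppose that $\bmz$ is noise, the base model reports an increasing distortion $\tilde m$ of $m$, and the expanded model reports $m$. The mNRI numerator is then $E[(Y-\tilde m)\sgn(m-\tilde m)] = E|m-\tilde m|$, which is positive. It is thus unresolved whether a reclassification statistic can be proper, unaffected by miscalibration of either model, and accompanied by valid inference, and how sensitive such a statistic can be.

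Related work addresses parts of this question. Demler et al. (2017) derived limit distributions for the NRI in parametric models. Williamson et al. (2023) gave asymptotic model-free intervals for differences such as $\Delta$AUC, under rate conditions on the fitted risks. Zhang and Janson (2020) obtained lower confidence bounds for $M$ when the law of $\bmZ$ given $\bmX$ is known. Byrne (2016) studied the propriety of rank-sum scores for a single model. The closest work is Hore et al. (2025), who showed that conditional independence can be tested exactly when the outcome is stochastically increasing in the conditioning variables. Their null hypothesis is adopted here. Their subject is a family of tests, in which the analyst selects matched pairs and weights. The subject here is the choice of a measure and the estimation of its value.

In Section 2, the isotonic NRI (iNRI) is defined and is shown to be the unique most sensitive statistic that gives no false credit. Section 3 provides an exact test and confidence bounds. Section 4 determines how accurately the population iNRI, mNRI and NRI can be estimated, and Section 5 is a discussion. All proofs are in the appendix.

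\sect{2. THE iNRI IS THE MOST SENSITIVE PROPER CHANGE SCORE}
The base model enters only through a reflexive and transitive relation $\bmx\preceq\bmx'$, called the base order, which asserts that the risk at $\bmx$ is no greater than the risk at $\bmx'$. Three choices are of interest.

\prt (O1) A base score is given, and $\bmx\preceq\bmx'$ means $u(\bmx)\le u(\bmx')$.
\prt (O2) The base score is linear with unknown coefficients, and $\bmx\preceq\bmx'$ means $\bb^T\bmx\le\bb^T\bmx'$ for every $\bb$ in a confidence set computed from the training data.
\prt (O3) Only the direction of each existing factor is known, and $\preceq$ is the coordinatewise order.

\smallskip
Condition on the training data and the test covariates. Write $\bmu=(\mu_1,\ldots,\mu_n)$ for the true risks of the test subjects and $i\preceq j$ for $\bmx_i\preceq\bmx_j$. The risk vectors that agree with the base order form the set
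\[ \cM=\{\bmm\in[0,1]^n : m_i\le m_j \mbox{ whenever } i\preceq j\}. \]
Under (O1), these are all the monotone recalibrations of the base model. If the base order is correct and $\bmz$ is noise, then $\bmu\in\cM$. The part of the true risk that no recalibration can recover is
\begin{equation}
D_n(\bmu)=\min_{\bmm\in\cM}\ n^{-1}\sum_i|\mu_i-m_i| .
\end{equation}

The expanded scores $\bmv=(v_1,\ldots,v_n)$ are taken to be distinct, with ties broken by subject number. The vector $\bmv$ is said to \emph{rank $\bmu$ correctly} if $v_i>v_j$ implies $\mu_i\ge\mu_j$. A change statistic is any real function $S(\bmy;\bmv)$. It may be nonlinear, and it may depend in any way on the covariates and the base model. Three requirements are considered.

\prt (R1) \emph{No false credit.} $E_{\bmm}S(\bmY;\bmv)\le0$ for every $\bmm\in\cM$ and every $\bmv$.
\prt (R2) \emph{Propriety.} For every $\bmu$, if $\bmv$ ranks $\bmu$ correctly, then $E_{\bmu}S(\bmY;\bmv)\ge E_{\bmu}S(\bmY;\bmv')$ for every $\bmv'$.
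\prt (R3) \emph{Bounded influence.} Changing one outcome changes $S$ by at most $1/n$.

\smallskip
Requirement (R2) is stronger than the proper change score property of Pepe et al. (2015) and Heller (2022). The base model need not be true, and the competing scores need not lie in a parametric family. Requirement (R3) fixes the scale. It says that each subject has at most one vote, as in the mNRI numerator with fixed logistic fits.

To define the iNRI, call a set $B$ of subjects an \emph{upper set} if $i\in B$ and $i\preceq j$ imply $j\in B$. These are the high risk groups that agree with the base order. For any set $A$ of subjects, let
\[ d(A)=\min\{|A\sd B| : B \mbox{ an upper set}\} \]
be the number of subjects that must be added or removed to turn $A$ into such a group. List the subjects as $i_1,\ldots,i_n$ by decreasing expanded score, put $A_k=\{i_1,\ldots,i_k\}$ and $A_0=\emptyset$, and define
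\begin{equation}
s_{i_k}=d(A_k)-d(A_{k-1}), \qquad\quad T_n(\bmy;\bmv)=n^{-1}\sum_i s_iy_i .
\end{equation}
Each $s_i$ is $1$, $-1$ or $0$, and the subject is accordingly counted as moved up, moved down, or not moved. Since $\sum_i s_i=0$, replacing $\sgn(v_i-u_i)$ by $s_i$ in (1) gives
\[ \mbox{iNRI}=[2\bar y(1-\bar y)]^{-1}T_n , \]
which is set to zero if all outcomes are equal. Results are stated for the numerator $T_n$.

There is no tuning parameter, and the statistic is unchanged by strictly increasing transformations of either score. Under (O1) it takes $O(n^2)$ operations, and Table 1 gives a worked example. The moves can also be read from an isotonic median regression of the expanded score on the base order: $s_i$ is the sign of the residual whenever the residual is nonzero (Lemma 2).

The ranking error of the expanded model is denoted by
\[ \epsilon_n=\min\Big\{n^{-1}\sum_i|\mu_i-\nu_i| : \bnu\in[0,1]^n \mbox{ is ranked correctly by } \bmv\Big\}. \]

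\thm{Theorem 1.} Fix any sample size and any base order.
\prt (a) $T_n$ satisfies (R1), (R2) and (R3), and for every $\bmu$ and $\bmv$,
\begin{equation}
D_n(\bmu)-2\epsilon_n\ \le\ E_{\bmu}T_n(\bmY;\bmv)\ \le\ D_n(\bmu).
\end{equation}
In particular, $T_n$ is unbiased for $D_n(\bmu)$ when $\bmv$ ranks $\bmu$ correctly. The iNRI, with its random denominator, also satisfies (R1) and (R2).
\prt (b) Every change statistic $S$ that satisfies (R1) and (R3) has $E_{\bmu}S(\bmY;\bmv)\le D_n(\bmu)$ for all $\bmu$ and $\bmv$.
\prt (c) If equality holds in (b) whenever $\bmv$ ranks $\bmu$ correctly, then $S=T_n$.

\vskip 0.25in

One statistic is therefore best for all true risks at once, and it needs to know only their order. Propriety is not assumed in parts (b) and (c); it follows from maximal sensitivity. For comparison, $\bar y(1-\bar y)\Delta$AUC also satisfies (R1)--(R3) under (O1), but it can be smaller by an order of magnitude. If $U$ is uniform on $[0,1]$ and an independent marker splits the risk $1/4+U/2$ into $1/4+U/2\pm\eta$ with equal probabilities, then $T_n$ converges to $\eta$, whereas the population $\Delta$AUC is $O(\eta^2)$.

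The next result shows that working with a base order loses no generality among statistics that, like (1), have a linear numerator. A set function $F$ is submodular if $F(A\cup A')+F(A\cap A')\le F(A)+F(A')$ for all $A,A'$.

\thm{Theorem 2.} Let $S(\bmy;\bmv)=n^{-1}\sum_i w_i(\bmv)y_i$, where $\sum_i w_i(\bmv)=0$.
\prt (a) $S$ satisfies (R2) if and only if $w_{i_k}(\bmv)=F(A_k)-F(A_{k-1})$ for one submodular $F$ that vanishes on the empty set and on the full sample.
\prt (b) Suppose that (R2) holds and that a correct ranking never has a negative expected score. Then the risk vectors at which no $\bmv$ has a positive expected score form the set $\cM$ of some base order. If (R3) also holds, the expected value of $S$ at a correct ranking is at most that of $T_n$ for this order.

\vskip 0.25in

Part (a) is the greedy theorem of Edmonds (1970) and Lov\'asz (1983) in the language of scoring; Iyer and Bilmes (2013) used the same structure to build ranking losses. The decomposition of $L_1$ isotonic regression into level sets, and its connection with matchings, are also known (Berman, Raskhodnikova, and Yaroslavtsev 2014; Jordan, M\"uhlemann, and Ziegel 2022). The forms needed here are derived in the appendix.

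An interpretation of the iNRI comes from the population version of (2),
\[ D=\inf_f E|\mu(\bmX,\bmZ)-f(\bmX)| , \]
where $f$ ranges over the functions into $[0,1]$ that are nondecreasing in the base order. Jensen's inequality gives $E|m-f|\le E|\mu-f|$. Hence, when the base order is correct, meaning that $m$ is one of these functions,
\begin{equation}
D\le M\le 2D .
\end{equation}
If in addition $m$ is a conditional median of $\mu$ given $\bmX$, then $D=M$.

A second interpretation concerns costs and benefits, which Heller (2022) notes are absent from the mNRI. At a treatment threshold $t$, the net benefit of treating the group $A$ is $[n(1-t)]^{-1}\sum_{i\in A}(\mu_i-t)$ (Vickers and Elkin 2006). Let $\Gamma(t)/(1-t)$ be the gain in net benefit from treating the best group rather than the best upper set. It is shown in the appendix that
\begin{equation}
\tfrac12D_n(\bmu)^2\ \le\ \sup_{0<t<1}\Gamma(t)\ \le\ D_n(\bmu).
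\end{equation}
A small $D_n$ limits the gain along the whole decision curve, and a large $D_n$ guarantees that a gain is available at some threshold.

\sect{3. THE iNRI FALSE POSITIVE RATE}
The same number $h$ of subjects move up and move down. Let $e_+$ and $e_-$ be the numbers of events in these two groups, so that $nT_n=e_+-e_-$. The one-sided Fisher exact p-value for the table of direction by outcome is
\[ P_F=\Pr(H\ge e_+), \]
where $H$ is the number of upward movers among $e_++e_-$ subjects drawn without replacement from the $2h$ movers. Fisher's test is derived for subjects with a common risk. Here the risks are unequal and the groups were selected by a model trained to predict the outcome. The test is valid nonetheless.

\thm{Theorem 3.} Let $0<\alpha,\alpha'<1/2$. The following hold for every sample size, base order and expanded score.
\prt (a) If $\bmu\in\cM$, then $\Pr(P_F\le\alpha)\le\alpha$.
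\prt (b) The power $\Pr(P_F\le\alpha)$ is at least $1-\alpha'$ whenever
\[ D_n(\bmu)\ \ge\ 2\epsilon_n+\sqrt{\log(1/\alpha)/n}+\sqrt{\log(1/\alpha')/(2n)} . \]
(c) With $b=n^{-1}\sqrt{h\log(1/\alpha)}$, each of the inequalities
\[ D_n(\bmu)\ge T_n-b, \qquad\quad D_n(\bmu)\le T_n+b+2\epsilon_n \]
has probability at least $1-\alpha$.
\prt (d) If the test subjects are a random sample, then, averaging over their covariates,
\[ \Pr\Big(D\ge T_n-\sqrt{\log(1/\alpha)/n}\Big)\ge1-\alpha . \]

\vskip 0.15in

The expanded model may be overfitted, misspecified, or of any dimension. These faults can reduce the power, but they cannot push the false positive rate above $\alpha$. Under (O2), suppose that $m$ is an unknown increasing function of ${\bb^0}^T\bmx$ and that the confidence set covers $\bb^0$ with probability $1-\alpha_0$. Then a noise marker is declared significant with probability at most $\alpha+\alpha_0$.

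The lower bounds in (c) and (d) require no assumption on either model. When the base order is correct, (5) makes (d) a lower bound for $M$ as well, with no knowledge of the law of $\bmZ$ given $\bmX$.

The first step in the proof of (a), a reduction to equal risks within ordered pairs, is due to Hore et al. (2025), whose power analysis also makes use of isotonic median fits. Their results relating power to distance from the null assume a total order. Part (b) is a finite sample $L_1$ guarantee for every order, and the test requires no choice of pairs or weights.

\sect{4. ESTIMATING THE POPULATION INCREMENTAL VALUE}
The test subjects are now a random sample, with $U=u(\bmX)$ and $V=v(\bmX,\bmZ)$. The population ranking error is
\[ \epsilon=\inf_\varphi E|\mu(\bmX,\bmZ)-\varphi(V)| , \]
where $\varphi$ ranges over the nondecreasing functions into $[0,1]$. It is zero when the expanded score is correct up to an unknown link.

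\thm{Theorem 4.}
\prt (a) Under (O1), for every distribution and every $n$,
\[ E|T_n-D|\le2\epsilon+3n^{-1/2}. \]
(b) Let $u^0$ be an unknown score such that $u^0(\bmX)$ has density at most $K$, and let $D^0$ be the value of $D$ for its order. Suppose that $\bmx\preceq\bmx'$ implies $u^0(\bmx)\le u^0(\bmx')$, and that $u^0(\bmx)+\kappa<u^0(\bmx')$ implies $\bmx\preceq\bmx'$. Then
\[ E|T_n-D^0|\le2\epsilon+K\kappa+5n^{-1/2}. \]
(c) Under (O3), let $\bmX$ have density at most $K$ on $[0,1]^p$, with $p\ge2$. Then $E|T_n-D|\le2\epsilon+C_{p,K}\,a_n$ for $n\ge2$, where $a_n=n^{-1/2}(\log n)^{3/2}$ if $p=2$ and $a_n=(n^{-1}\log n)^{1/p}$ if $p\ge3$.
\prt (d) Consider the distributions with $\epsilon=0$ and a correct base order. For large $n$, every estimate of $D$ has worst case mean absolute error at least $cn^{-1/2}$ in the setting of (a), and at least $c_p(n^{-1}\log n)^{1/p}/\log n$ in the setting of (c). Here $c$ and $c_p$ are positive constants.

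\vskip 0.25in

With a correct ranking, $T_n$ is thus minimax rate optimal under (O1), and optimal up to a logarithmic factor under (O3). No smoothness is assumed, and the bounds hold at and near the null. Part (b) covers (O2): if $\|\bmx\|\le R$ and the confidence set contains $\bb^0$, then $\kappa$ may be taken as $2R$ times its diameter. In regular parametric models with a training sample of size comparable to $n$, both $\kappa$ and $\epsilon$ are $O_p(n^{-1/2})$.

Away from the null, the ranking error has only a second order effect. The expanded model may then be fitted at a nonparametric rate.

\thm{Theorem 5.} Assume (O1) with a fixed base score. Suppose that $\mu(\bmX,\bmZ)$ has a conditional density given $U$ that is bounded by $K$, and that the function $f^*(U)$ attaining $D$ is almost surely unique. Suppose also that the trained scores satisfy $\sup_{\bmx,\bmz}|\varphi_n(v)-\mu|=o_p(n^{-1/4})$ for some nondecreasing $\varphi_n$ into $[0,1]$, which may depend on the training data. Then
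\[ T_n=n^{-1}\sum_i[y_i-f^*(u_i)]\sgn[\mu_i-f^*(u_i)]+o_p(n^{-1/2}), \]
and so $n^{1/2}(T_n-D)\stackrel{D}{\rightarrow}N\big(0,\ E[Y-f^*(U)]^2-D^2\big)$.

\vskip 0.25in

When $v$ is an estimated probability and $\varphi_n$ is the identity, the proof shows that the isotonic median regression $\hat f$ of $v$ on $u$ is consistent for $f^*$. The variance is then estimated by $n^{-1}\sum_i[y_i-\hat f(u_i)]^2-T_n^2$, which gives a Wald interval.

It may seem that the NRI or the mNRI could be rescued by recalibrating both models before computing it. The last theorem shows that no such procedure can match Theorem 4(a). Let $\mathcal P$ be the set of laws of $(U,V,Y)$ for which $\mu=\Pr(Y=1|U,V)$ is a nondecreasing function of $V$, $m=\Pr(Y=1|U)$ is a nondecreasing function of $U$, and $1/4\le\pi\le3/4$. This is the nested model with correct scores and unknown links. The population NRI of the true risks is
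\[ \rho=[\pi(1-\pi)]^{-1}E[(\mu-\pi)\sgn(\mu-m)] . \]

\thm{Theorem 6.} For a parameter $\psi$, let $\mathcal R_n(\psi)=\inf_{\hat\psi}\sup_{\mathcal P}E|\hat\psi-\psi|$, where the infimum is over all estimates from $n$ observations. There are positive constants $c$ and $C$ such that, for large $n$,
\begin{align*}
cn^{-1/2}\ \le\ \mathcal R_n(D)&\ \le\ 3n^{-1/2},\\
cn^{-1/3}(\log n)^{-2/3}\ \le\ \mathcal R_n(M)&\ \le\ Cn^{-1/3},\\
1/6\ \le\ \mathcal R_n(\rho).&
\end{align*}

\vskip 0.10in

The lower bounds for $M$, and for $D$ under (O3), use the moment matching method of Lepski, Nemirovski, and Spokoiny (1999) and Cai and Low (2011).

\sect{5. DISCUSSION}
The failures of the NRI can be traced to its rule for deciding who has moved. A direct comparison of two fitted risks counts changes in calibration as reclassification. The iNRI counts an upward move only when it can be set against a downward move by a subject whom the base model rated at least as high. With this rule, the net count is proper, has an exact test, and is as sensitive as any statistic with bounded influence and no false credit can be. Its population value is within a factor of two of the distance identified by Heller (2022) when the base order is correct, and it remains estimable at the parametric rate when the links are unknown.

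The results extend directly to a fixed-time survival endpoint when censoring is independent of the event time and the covariates. Set $Y=0$ only for subjects known to be event free at the horizon. The risk becomes $1-c(1-\mu)$, where $c$ is the probability of remaining uncensored. Orders are preserved and $D$ is multiplied by $c$, so the test needs no estimate of the censoring distribution.

Several limitations remain. If the base order is wrong, a positive iNRI shows that the base model cannot be repaired by recalibration, but the improvement need not be due to $\bmz$. Orders (O2) and (O3) weaken this assumption, and some assumption is unavoidable (Shah and Peters 2020). The expanded score must be trained without the test outcomes, and upper confidence bounds require control of its ranking error. Logarithmic gaps are left in the rates for $M$ and under (O3). The finite sample procedures may be conservative, and their numerical performance has not been studied here. Finally, when a treatment threshold has been agreed, net benefit at that threshold is more informative than the bounds in (6).

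\newpage

\noindent{\bf REFERENCES}
\begin{list}{}{\setlength{\itemindent}{-10pt}\setlength{\itemsep}{-2pt}}

\item Berman, P., Raskhodnikova, S., and Yaroslavtsev, G. (2014), ``$L_p$-testing,'' \emph{Proceedings of the 46th ACM Symposium on Theory of Computing}, 164-173.

\item Byrne, S. (2016), ``A note on the use of empirical AUC for evaluating probabilistic forecasts,'' \emph{Electronic Journal of Statistics}, 10, 380-393.

\item Cai, T. T. and Low, M. G. (2011), ``Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional,'' \emph{Annals of Statistics}, 39, 1012-1041.

\item Demler, O. V., Pencina, M. J., Cook, N. R., and D'Agostino Sr, R. B. (2017), ``Asymptotic distribution of $\Delta$AUC, NRIs, and IDI based on theory of U-statistics,'' \emph{Statistics in Medicine}, 36, 3334-3360.

\item Edmonds, J. (1970), ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}, Gordon and Breach, 69-87.

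\item Hardy, G. H., Littlewood, J. E., and P\'olya, G. (1952), \emph{Inequalities}, 2nd ed. Cambridge University Press.

\item Heller, G. (2022), ``A modified net reclassification improvement statistic,'' arXiv:2204.03146.

\item Hilden, J. and Gerds, T. A. (2014), ``A note on the evaluation of novel biomarkers: do not rely on integrated discrimination improvement and net reclassification index,'' \emph{Statistics in Medicine}, 33, 3405-3414.

\item Hoeffding, W. (1963), ``Probability inequalities for sums of bounded random variables,'' \emph{Journal of the American Statistical Association}, 58, 13-30.

\item Hore, R., Soloff, J. A., Barber, R. F., and Samworth, R. J. (2025), ``Testing conditional independence under isotonicity,'' arXiv:2501.06133.

\item Iyer, R. and Bilmes, J. (2013), ``The Lov\'asz-Bregman divergence and connections to rank aggregation, clustering, and web ranking,'' arXiv:1308.5275.

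\item Jordan, A. I., M\"uhlemann, A., and Ziegel, J. F. (2022), ``Characterizing the optimal solutions to the isotonic regression problem for identifiable functionals,'' \emph{Annals of the Institute of Statistical Mathematics}, 74, 489-514.

\item Kerr, K. F., Wang, Z., Janes, H., McClelland, R. L., Psaty, B. M., and Pepe, M. S. (2014), ``Net reclassification indices for evaluating risk prediction instruments: A critical review,'' \emph{Epidemiology}, 25, 114-121.

\item Lepski, O., Nemirovski, A., and Spokoiny, V. (1999), ``On estimation of the $L_r$ norm of a regression function,'' \emph{Probability Theory and Related Fields}, 113, 221-253.

\item Lov\'asz, L. (1983), ``Submodular functions and convexity,'' in \emph{Mathematical Programming: The State of the Art}, Springer-Verlag, 235-257.

\item Massart, P. (1990), ``The tight constant in the Dvoretzky-Kiefer-Wolfowitz inequality,'' \emph{Annals of Probability}, 18, 1269-1283.

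\item Pencina, M. J., D'Agostino Sr, R. B., D'Agostino Jr, R. B., and Vasan, R. S. (2008), ``Evaluating the added predictive ability of a new marker: From area under the ROC curve to reclassification and beyond,'' \emph{Statistics in Medicine}, 27, 157-172.

\item Pencina, M. J., D'Agostino Sr, R. B., and Steyerberg, E. W. (2011), ``Extensions of net reclassification improvement calculations to measure usefulness of new biomarkers,'' \emph{Statistics in Medicine}, 30, 11-21.

\item Pepe, M. S., Fan, J., Feng, Z., Gerds, T., and Hilden, J. (2015), ``The net reclassification index (NRI): A misleading measure of prediction improvement even with independent test data sets,'' \emph{Statistics in Biosciences}, 7, 282-295.

\item Pepe, M. S., Janes, H., and Li, C. I. (2014), ``Net risk reclassification p values: Valid or misleading?'' \emph{Journal of the National Cancer Institute}, 106, dju041.

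\item Shah, R. D. and Peters, J. (2020), ``The hardness of conditional independence testing and the generalised covariance measure,'' \emph{Annals of Statistics}, 48, 1514-1538.

\item van der Vaart, A. W. and Wellner, J. A. (1996), \emph{Weak Convergence and Empirical Processes}. Springer-Verlag.

\item Vickers, A. J. and Elkin, E. B. (2006), ``Decision curve analysis: A novel method for evaluating prediction models,'' \emph{Medical Decision Making}, 26, 565-574.

\item Williamson, B. D., Gilbert, P. B., Simon, N. R., and Carone, M. (2023), ``A general framework for inference on algorithm-agnostic variable importance,'' \emph{Journal of the American Statistical Association}, 118, 1645-1658.

\item Zhang, L. and Janson, L. (2020), ``Floodgate: Inference for model-free variable importance,'' arXiv:2007.01283.

\end{list}

\newpage

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

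\noindent {\sc Appendix: Proof of theorems}

\vskip 0.20in

\noindent The proofs share three conventions.

\bigskip

\noindent (C1) Given the training data and the test covariates, the test outcomes are independent Bernoulli variables with means $\mu_i$, and the moves $s_i$ are fixed. The conditional mean of $T_n$ is $\delta_n=n^{-1}\sum_is_i\mu_i$.

\bigskip

\noindent (C2) For weights $w_i$, write $w(A)=\sum_{i\in A}w_i$. The level sets of $\bmu\in[0,1]^n$ are $\Lambda_t(\bmu)=\{i:\mu_i>t\}$, $0\le t<1$. They are all upper sets exactly when $\bmu\in\cM$, and
\[ \sum_iw_i\mu_i=\int_0^1w(\Lambda_t(\bmu))\,dt, \qquad \sum_i|\mu_i-m_i|=\int_0^1|\Lambda_t(\bmu)\sd\Lambda_t(\bmm)|\,dt . \]

\noindent (C3) In population statements, the base order is measurable, $P$ is the law of a test subject, and $P_n$ is the empirical measure. Every $\bmm\in\cM$ extends to the nondecreasing function $f(\bmx)=\max\{m_i:\bmx_i\preceq\bmx\}$, with $\max\emptyset=0$. Hence $D_n=\min_fP_n|\mu-f|$, over the same functions that define $D$.

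\thm{Lemma 1.} Let $F$ be submodular with $F(\emptyset)=0$, and let $w_{i_k}=F(A_k)-F(A_{k-1})$. Then $w(A)\le F(A)$ for all $A$, and
\[ \sum_iw_i\mu_i\le\int_0^1F(\Lambda_t(\bmu))\,dt , \]
with equality if $\bmv$ ranks $\bmu$ correctly.

\prt {\it Proof.} If $i_k\in A$, submodularity applied to $A\cap A_k$ and $A_{k-1}$ gives $w_{i_k}\le F(A\cap A_k)-F(A\cap A_{k-1})$. If $i_k\notin A$, the right side is zero. Summing over $k$ gives $w(A)\le F(A)$, and by definition $w(A_k)=F(A_k)$. Under a correct ranking each level set is one of the $A_k$. The result follows from (C2).

\thm{Lemma 2.}
\prt (a) The function $d$ is submodular, and $\int_0^1d(\Lambda_t(\bmu))\,dt=nD_n(\bmu)$.
\prt (b) The movers can be divided into $h$ pairs $(i,j)$ with $s_i=1$, $s_j=-1$ and $i\preceq j$.
\prt (c) Let $\bmv$ rank $\bnu\in[0,1]^n$ correctly, and let $\hat{\bmm}\in\cM$ attain $D_n(\bnu)$. Then $\sum_is_i\hat m_i=0$, and $s_i=\sgn(\nu_i-\hat m_i)$ whenever $\nu_i\ne\hat m_i$.

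\prt {\it Proof.} (a) Checking one subject at a time shows that
\[ |(A\cup A')\sd(B\cup B')|+|(A\cap A')\sd(B\cap B')|\le|A\sd B|+|A'\sd B'| . \]
Unions and intersections of upper sets are upper sets. Taking $B$ and $B'$ to attain $d(A)$ and $d(A')$ proves submodularity.

By (C2), $\sum_i|\mu_i-m_i|\ge\int_0^1d(\Lambda_t(\bmu))\,dt$ for every $\bmm\in\cM$. Conversely, choose an upper set $B_t$ attaining $d(\Lambda_t(\bmu))$ for each of the finitely many level sets, and put $m_i=\int_0^1I(i\in B_t)\,dt$. Then $\bmm\in\cM$, and the triangle inequality gives $\sum_i|\mu_i-m_i|\le\int_0^1|\Lambda_t(\bmu)\sd B_t|\,dt$.

(b) Let $A$ be a set of upward movers and let $B=\{j:i\preceq j\mbox{ for some }i\in A\}$. This is an upper set containing $A$, so $s(B)\le d(B)=0$ by Lemma 1. Thus $B$ contains at least $|A|$ downward movers, and Hall's marriage theorem gives the pairs.

(c) Lemma 1 and part (a) give $\sum_is_i\nu_i=nD_n(\bnu)$ and $\sum_is_i\hat m_i\le0$. Therefore
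\[ \sum_i|\nu_i-\hat m_i|=\sum_is_i\nu_i\le\sum_is_i(\nu_i-\hat m_i)\le\sum_i|\nu_i-\hat m_i| , \]
and both inequalities are equalities.

\pf{Proof of Theorem 1:}
(a) Lemmas 1 and 2(a) show that $\delta_n\le D_n(\bmu)$, with equality under a correct ranking. This gives (R2), and it gives (R1) because $D_n$ vanishes on $\cM$. Requirement (R3) holds since $|s_i|\le1$. If $\bnu$ attains $\epsilon_n$, then
\[ \delta_n\ \ge\ n^{-1}\sum_is_i\nu_i-\epsilon_n\ =\ D_n(\bnu)-\epsilon_n\ \ge\ D_n(\bmu)-2\epsilon_n . \]

The random denominator is handled as in Byrne (2016). Let $c(k)=n^2/[2k(n-k)]$ for $0<k<n$ and $c(0)=c(n)=0$. The expected iNRI is $n^{-1}\sum_is_i\mu_i'$, where $\mu_i'=E[Y_i\,c(\sum_lY_l)]\ge0$. By independence,
\[ \mu_i'-\mu_j'=(\mu_i-\mu_j)\,E\,c\Big(1+\sum_{l\ne i,j}Y_l\Big). \]
Thus $\mu_i\le\mu_j$ implies $\mu_i'\le\mu_j'$. Requirements (R1) and (R2) follow from the result for $T_n$, applied to a positive multiple of $\bmu'$ that lies in $[0,1]^n$.

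(b) Let $\bmm$ attain $D_n(\bmu)$. With independent uniform variables $\omega_i$, set $Y_i=I(\omega_i\le\mu_i)$ and $Y_i'=I(\omega_i\le m_i)$. By (R3) and then (R1),
\[ E\,S(\bmY;\bmv)\le E\,S(\bmY';\bmv)+n^{-1}\sum_i\Pr(Y_i\ne Y_i')\le D_n(\bmu). \]

(c) Fix $\bmv$. The function $E_{\bmu}[S(\bmY;\bmv)-T_n(\bmY;\bmv)]$ is a polynomial in $\bmu$. It vanishes on the nonempty open set $1>\mu_{i_1}>\cdots>\mu_{i_n}>0$, and so it vanishes identically. Evaluating it at $\bmu=\bmy\in\{0,1\}^n$ gives $S(\bmy;\bmv)=T_n(\bmy;\bmv)$.

\pf{Proof of Theorem 2:}
(a) Sufficiency is Lemma 1. For necessity, let $F(A)=\sup_{\bmv}\sum_{i\in A}w_i(\bmv)$. Each $\bmv$ correctly ranks the indicator vector of each of its own sets $A_k$. By (R2), its weights satisfy $w(A_k)=F(A_k)$, which is the stated formula. Given $A$ and $A'$, choose $\bmv$ so that $A\cap A'$ and $A\cup A'$ both occur among the $A_k$. Then
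\[ F(A\cap A')+F(A\cup A')=w(A)+w(A')\le F(A)+F(A'). \]

(b) The added assumption gives $F\ge0$. By submodularity, the family $\mathcal L=\{A:F(A)=0\}$ is closed under unions and intersections, and it contains the empty set and the full sample. Define $i\preceq j$ to mean that every member of $\mathcal L$ containing $i$ contains $j$. Members of $\mathcal L$ are upper sets. Conversely, an upper set is the union over its elements $i$ of the sets $\bigcap\{A\in\mathcal L:i\in A\}$, and so it belongs to $\mathcal L$.

By Lemma 1, the largest expected score is $n^{-1}\int_0^1F(\Lambda_t(\bmu))\,dt$. Each level set occurs for an interval of $t$ of positive length. The integral is therefore nonpositive exactly when all level sets are in $\mathcal L$, that is, when $\bmu\in\cM$. The last assertion follows from Theorem 1.

\pf{Proof of inequality (6):}
The best group to treat is $\Lambda_t(\bmu)$, so
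\[ n\Gamma(t)=\min_B\sum_{i\in\Lambda_t(\bmu)\sd B}|\mu_i-t| , \]
where $B$ ranges over upper sets. Take $B=\Lambda_t(\bmm)$, with $\bmm$ attaining $D_n(\bmu)$. Each term is then at most $|\mu_i-m_i|$, which gives the upper bound.

For the lower bound, take a correct ranking and the pairs of Lemma 2(b), so that $\sum_{(i,j)}(\mu_i-\mu_j)=nD_n(\bmu)$. An upper set either omits $i$ or contains $j$. Each pair therefore contributes at least $\min\{(\mu_i-t)_+,(t-\mu_j)_+\}$, whose integral over $t$ is $(\mu_i-\mu_j)_+^2/4$. There are at most $n/2$ pairs, and the Cauchy-Schwarz inequality gives $\int_0^1\Gamma(t)\,dt\ge D_n(\bmu)^2/2$.

\pf{Proof of Theorem 3:}
If $h=0$, then $T_n=\delta_n=0$ and $P_F=1$, and (a)--(c) follow from (4). In those parts assume $h\ge1$.

(a) In each pair of Lemma 2(b), $\mu_i\le\mu_j$. For fixed $e_+$, the p-value is nondecreasing in $e_-$, since an additional draw cannot decrease $H$. Lowering each $\mu_j$ to $\mu_i$ can therefore only increase the rejection probability. It suffices to treat this case, in which $e_+$ and $e_-$ are independent and identically distributed. By continuity, all the risks may be taken in $(0,1)$.

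Write $\Pr(e_+=k)=\binom hk c_k$. Up to a constant factor, $c_k$ is the $k$th elementary symmetric mean of the $h$ odds $\mu_i/(1-\mu_i)$. Newton's inequalities state that $c_k^2\ge c_{k-1}c_{k+1}$ (Hardy, Littlewood, and P\'olya 1952, Theorem 51). Given $e_++e_-=t$,
\[ \Pr(e_+=k\,|\,t)\ \propto\ \Pr(H=k)\,c_kc_{t-k} . \]
The factor $c_kc_{t-k}$ is log-concave in $k$ and symmetric about $t/2$, so it is nonincreasing in $|k-t/2|$. Hence $|e_+-t/2|$ is stochastically no larger than $|H-t/2|$. Both distributions are symmetric about $t/2$, and it follows that
\[ \Pr(e_+\ge k\,|\,t)\le\Pr(H\ge k) \qquad \mbox{for all } k>t/2 . \]
Since $\alpha<1/2$, the critical value of the test exceeds $t/2$. This proves (a).

(c) The statistic $T_n$ is a sum of $2h$ independent terms, each with range $1/n$. By Hoeffding (1963),
\begin{equation}
\Pr\{\pm(T_n-\delta_n)\ge x\}\le\exp(-n^2x^2/h)\le\exp(-2nx^2), \qquad x>0.
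\end{equation}
Together with (4), this proves (c).

(b) Hoeffding's inequality also holds for sampling without replacement. Applying it to the $t$ subjects drawn or to the $2h-t$ not drawn, whichever group is smaller, gives $\Pr(H-t/2\ge x)\le\exp(-2x^2/h)$. Since $e_+-t/2=nT_n/2$ and $h\le n/2$, it follows that $P_F\le\exp(-nT_n^2)$ when $T_n>0$. The test thus rejects whenever $T_n\ge\sqrt{\log(1/\alpha)/n}$, and (b) follows from (4) and (A.1).

(d) For any $f$ in the definition of $D$, $\delta_n\le D_n\le P_n|\mu-f|$. Apply Hoeffding's lemma first to the outcomes given the covariates and then to the covariates. For $\lambda>0$,
\[ E\exp\{\lambda(T_n-P|\mu-f|)\}\le\exp\{\lambda^2/(8n)+\lambda^2/(8n)\} . \]
Hence $\Pr(T_n>P|\mu-f|+x)\le\exp(-nx^2)$. Letting $P|\mu-f|$ decrease to $D$ proves (d).

\bigskip

The lower bounds in Theorems 4 and 6 use the following lemma.

\thm{Lemma 3.} Let $(\log n)^3\le k\le n$. For $\bt\in[-1,1]^k$, let $P_{\bt}$ have density $1+\sum_j\theta_j\xi_j$ with respect to $P_0$. Assume that the $\xi_j$ are supported on disjoint cells, $P_0\xi_j=0$, and $nP_0\xi_j^2\le\log n$. Let
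\[ \psi(P_{\bt})=b_0+k^{-1}\sum_j(b_1|\theta_j|+b_2\theta_j), \qquad |b_2|\le|b_1| . \]
Then, for large $n$, every estimate of $\psi$ from $n$ observations has worst case mean absolute error at least $c|b_1|/\log n$, where $c>0$ is an absolute constant.

\prt {\it Proof.} For every even $r\ge2$ there are two probability measures on $[-1,1]$ whose first $r$ moments agree and whose mean absolute values differ by at least $c_0/r$, where $c_0>0$ is an absolute constant. This is Lemma 1 of Cai and Low (2011), combined with Bernstein's theorem on polynomial approximation of $|t|$. Let $r$ be the smallest even integer above $e^3\log n$, and draw the $\theta_j$ independently from one measure or the other.

The cell memberships of the observations have a law that is free of $\bt$. Given these memberships, the cells are independent under either prior. Suppose that cell $j$ has probability $q_j$ and contains $N$ observations $o_1,\ldots,o_N$. The products $\prod_{i\in A}\xi_j(o_i)$, for $A\subset\{1,\ldots,N\}$, are orthogonal under the conditional law $P_0$. Expanding $\prod_i[1+\theta_j\xi_j(o_i)]$ shows that the squared $L_2$ distance between the two mixture densities in this cell is at most
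\[ 4\sum_{l>r}\binom Nl(P_0\xi_j^2/q_j)^l . \]
Since $E\binom Nl\le(nq_j)^l/l!$, its expectation is at most
\[ 4\sum_{l>r}(\log n)^l/l!\ \le\ 4\sum_{l>r}e^{-2l}\ \le\ e^{-2r}. \]
Summing over cells, the total variation distance between the two mixtures is at most $ke^{-r}$, which tends to zero.

The prior means of $\psi$ differ by at least $g=c_0|b_1|/r$, and its prior standard deviations are at most $2|b_1|k^{-1/2}=o(g)$. Assign an estimate to the nearer prior mean. The two error probabilities of this test sum to at least $1-o(1)$. By Chebyshev's inequality, under one of the priors the estimate misses $\psi$ by at least $g/4$ with probability at least $1/2-o(1)$.

\pf{Proof of Theorem 4:}
By (C1), $E|T_n-\delta_n|\le1/(2\sqrt n)$. Also $E\epsilon_n\le\epsilon$, because $\bmv$ correctly ranks the vector with entries $\varphi(v_i)$. From (4),
\begin{equation}
E|T_n-D_n|\le2\epsilon+1/(2\sqrt n).
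\end{equation}
Let $\Omega_t$ be the event $\{\mu(\bmX,\bmZ)>t\}$. By (C3) and the level set formula for $|\mu-f|$,
\begin{equation}
|D_n-D|\le\int_0^1\sup_B\big|(P_n-P)(\Omega_t\sd\{\bmX\in B\})\big|\,dt ,
\end{equation}
where $B$ ranges over the measurable upper sets of the covariate space.

(a) Here $\{\bmX\in B\}$ is a half-line in $U$. The symmetric difference is the disjoint union of $\Omega_t\cap\{\bmX\notin B\}$ and $\Omega_t^c\cap\{\bmX\in B\}$. Each of these is a half-line event for one extended real variable, obtained by setting $U$ to $+\infty$ off $\Omega_t$ or to $-\infty$ on $\Omega_t$. The Kolmogorov distance between an empirical and a true distribution function exceeds $x$ with probability at most $2\exp(-2nx^2)$ (Massart 1990). Its second moment is therefore at most $(1+\log2)/(2n)$, and its mean is at most $n^{-1/2}$. Thus $E|D_n-D|\le2n^{-1/2}$, and (A.2) completes the proof.

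(b) Let $d^0$ and $D_n^0$ refer to the order of $u^0$. Its upper sets are upper sets for $\preceq$, so $d\le d^0$. If $B$ is a nonempty upper set for $\preceq$ and $a=\min_{i\in B}u_i^0$, then
\[ \{i:u_i^0>a+\kappa\}\subset B\subset\{i:u_i^0\ge a\} . \]
Replacing $B$ by the set on the right and using Lemma 2(a),
\[ 0\le D_n^0-D_n\le\sup_aP_n(a\le u^0\le a+\kappa). \]
The right side has mean at most $K\kappa+2n^{-1/2}$. Combine this with (A.2) and the bound $E|D_n^0-D^0|\le2n^{-1/2}$ from (a).

(c) The indicator in (A.3) equals $I(\Omega_t)+\sigma I(\bmX\in B)$, where $\sigma=1-2I(\Omega_t)$. The first term contributes $O(n^{-1/2})$. For the second, partition $[0,1)^p$ into half-open dyadic cubes of side $2^{-j}$, and call a cube mixed if it meets both $B$ and its complement. A line of cubes in the direction $(1,\ldots,1)$ contains at most one mixed cube. There are thus at most $p2^{j(p-1)}$ mixed cubes at level $j$.

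Choose $J$ with $2^{Jp}$ of order $n/\log n$. A maximal dyadic cube inside $B$ is either the whole space or has a mixed parent. Hence $B$ is a disjoint union of at most $2p2^{j(p-1)}$ cubes at each level $j\le J$, and of a remainder that lies in the mixed cubes of level $J$. Bernstein's inequality and a union bound over the cubes $Q$ of level $j\le J$ give
\[ E\max_Q|(P_n-P)\,\sigma I(\bmX\in Q)|\le C(2^{-jp}n^{-1}\log n)^{1/2}, \]
and the same holds without $\sigma$. The contribution of the remainder is bounded by the $(P_n+P)$-measure of the mixed cubes. Uniformly in $t$, the expected supremum in (A.3) is therefore at most
\[ C(n^{-1}\log n)^{1/2}\sum_{j=0}^J2^{j(p/2-1)}+C2^{-J}\ \le\ C'a_n . \]

(d) In the setting of (a), let $U$ be constant, let $V=\pm1$ with equal probabilities, and let $\mu=1/2+\eta V$. Then $D=\eta$. The $n$-sample laws for $\eta=0$ and $\eta=1/(4\sqrt n)$ have chi-square divergence $(1+4\eta^2)^n-1\le e^{1/4}-1$. Their total variation distance is below $1/2$, and the two point bound gives the result.

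In the setting of (c), let $\bmX$ be uniform and divide $[0,1]^p$ into $L^p$ open cubes, with $L=\lceil(n/\log n)^{1/p}\rceil$. Some $k$ of these, with $L^{p-1}/p\le k\le L^{p-1}$, have index vectors with the same sum. Points in different selected cubes are incomparable. In the $j$th selected cube, let $Q_j^-$ and $Q_j^+$ be the open subcubes of half the side at the lowest and highest corners. Put $\tau(\bmx)=\pm\theta_j$ on $Q_j^{\pm}$ and $\tau(\bmx)=0$ elsewhere. Let $\mu=V$, where $V$ takes the values $1/8,3/8,5/8,7/8$ with conditional probabilities
\[ \tfrac14(1+\tau/3),\qquad\tfrac14(1-\tau),\qquad\tfrac14(1+\tau),\qquad\tfrac14(1-\tau/3). \]
Then $\epsilon=0$ and $m\equiv1/2$, so the base order is correct.

Each outer value of $V$ has conditional probability below $1/2$. Truncating $f$ to $[3/8,5/8]$ therefore cannot increase $E|V-f|$, and for such $f$,
\[ E|V-f|=\frac14-\frac13\sum_j\theta_j\Big(\int_{Q_j^+}f-\int_{Q_j^-}f\Big). \]
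For nondecreasing $f$, each bracket lies between $0$ and $(2L)^{-p}/4$. The best values are attained together by taking $f=5/8$ at points that dominate a point of some $Q_j^+$ with $\theta_j>0$, and $f=3/8$ elsewhere. Hence
\[ D=\frac14-\frac{(2L)^{-p}}{24}\sum_j(|\theta_j|+\theta_j). \]
This family has the form in Lemma 3, with $P_0\xi_j^2\le L^{-p}$ and $|b_1|\ge c_p/L$. The lower bound follows.

\pf{Proof of Theorem 5:}
Let $\nu=\varphi_n(v)$ and $\gamma_n=\sup|\nu-\mu|$. Let $\tilde f$ and $\hat f$ minimize $P_n|\mu-f|$ and $P_n|\nu-f|$ over the nondecreasing functions of $U$ into $[0,1]$. This class has $L_2$ bracketing entropy of order $1/x$ at radius $x$ under every law (van der Vaart and Wellner 1996, Theorem 2.7.5). Consequently the classes $\{|\mu-f|\}$, $\{|f-f^*|\}$ and $\{(a-|\mu-f|)_+:0\le a\le2\}$ are Donsker.

It follows that $P|\mu-\tilde f|$ and $P|\mu-\hat f|$ converge in probability to $D$. The monotone class is compact in $L_2(P)$ by Helly's theorem, and $f^*$ is unique. Thus $\tilde f$ and $\hat f$ converge to $f^*$ in $L_2(P)$, in probability. Since $P|\mu-\tilde f|\ge P|\mu-f^*|$,
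\[ 0\le P_n|\mu-f^*|-D_n\le(P_n-P)\big(|\mu-f^*|-|\mu-\tilde f|\big), \]
and asymptotic equicontinuity gives
\begin{equation}
D_n=P_n|\mu-f^*|+o_p(n^{-1/2}).
\end{equation}

By Lemma 2(c), $\delta_n=P_ns(\mu-\hat f)$, and $s_i=\sgn[\mu_i-\hat f(u_i)]$ whenever $|\mu_i-\hat f(u_i)|>\gamma_n$. Therefore
\[ D_n\ \ge\ \delta_n\ \ge\ P_n|\mu-\hat f|-2P_n(2\gamma_n-|\mu-\hat f|)_+\ \ge\ D_n-2P_n(2\gamma_n-|\mu-\hat f|)_+ . \]
The density bound gives $P(2\gamma_n-|\mu-f|)_+\le4K\gamma_n^2$ for every $f$. These functions are bounded by $2\gamma_n$, so replacing $P$ by $P_n$ costs $o_p(n^{-1/2})$ by equicontinuity. Hence
\begin{equation}
\delta_n=D_n+o_p(n^{-1/2}).
\end{equation}

Let $s^*=\sgn(\mu-f^*)$. For any $x>0$, on the event $\gamma_n\le x$,
\[ P_n(s\ne s^*)\le P_n(|\mu-f^*|\le2x)+x^{-1}P_n|\hat f-f^*|\le4Kx+o_p(1). \]
Thus $P_n(s\ne s^*)=o_p(1)$. By (C1), $P_n(s-s^*)(Y-\mu)$ has conditional mean zero and conditional variance $o_p(n^{-1})$. Combining this with (A.4) and (A.5),
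\[ T_n=P_ns^*(Y-\mu)+P_n|\mu-f^*|+o_p(n^{-1/2})=P_ns^*(Y-f^*)+o_p(n^{-1/2}). \]
The summands have mean $D$, and $|s^*|=1$ almost surely. The central limit theorem completes the proof.

\pf{Proof of Theorem 6:}
The bounds for $D$ are in Theorem 4(a) and (d); the two laws used there belong to $\mathcal P$.

For the upper bound on $\mathcal R_n(M)$, sort the subjects by $V$, divide them into consecutive blocks with sizes of order $n^{2/3}$, and let $\hat\mu_i$ be the event rate in the block of subject $i$. Given the values of $V$, the outcomes are independent with nondecreasing means. Each block average has standard deviation $O(n^{-1/3})$, and the ranges of the means within blocks sum to at most one. Thus $E\,P_n|\hat\mu-\mu|=O(n^{-1/3})$. Sorting by $U$ gives $\hat m$ with the same bound, and $P_n|\hat\mu-\hat m|$ estimates $M$ with error $O(n^{-1/3})$.

For the lower bounds, let $U$ and $W$ be independent and uniform on $\{1,\ldots,k\}$ and $\{-1,0,1\}$, and set $V=3U+W$. With $a=1/(8k)$, $t_j=1/4+(j-1/2)/(2k)$ and $\bt\in[-1,1]^k$, define
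\[ \mu=t_U+aW+\tfrac12a\theta_UI(W=0). \]
Then $m=t_U+a\theta_U/6$. Both risks lie in $[1/4,3/4]$ and increase strictly with their scores, so these laws belong to $\mathcal P$. The difference $\mu-m$ equals $\pm a-a\theta_U/6$ when $W=\pm1$, and $a\theta_U/3$ when $W=0$. Hence
\[ M=\frac{2a}3+\frac a{9k}\sum_j|\theta_j| . \]
The family has the form in Lemma 3, with
\[ \xi_j=I(U=j,W=0)\,\frac{a(Y-t_j)}{2t_j(1-t_j)}, \qquad P_0\xi_j^2\le k^{-3}. \]
Taking $k=\lceil(n/\log n)^{1/3}\rceil$ gives $\mathcal R_n(M)\ge cn^{-1/3}(\log n)^{-2/3}$.

Finally, take $k=2$ and compare $\bt=(-\eta,\eta)$ with $\bt=(\eta,-\eta)$, where $\eta>0$. In both cases $\pi=1/2$, $t_1=3/8$ and $t_2=5/8$. The cells with $W\ne0$ contribute the same amount to $\rho$ under the two laws. As $\eta\to0$, the two cells with $W=0$ contribute $4\cdot2\cdot\frac16\cdot\frac18=\frac16$ under the first law and $-\frac16$ under the second. For fixed $n$, the total variation distance between the two $n$-sample laws tends to zero, while the difference in $\rho$ tends to $1/3$. Therefore $\mathcal R_n(\rho)\ge1/6$.

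\newpage

\begin{center}
{\bf TABLE 1. } Calculation of the moves for six subjects

\vskip 0.20in

\begin{tabular}{|c|c|l|l|c|c|}
\hline
$k$ & $i_k$ & $A_k$ & A nearest upper set & $d(A_k)$ & $s_{i_k}$ \\ \hline
1 & 6 & $\{6\}$ & $\{6\}$ & 0 & $0$ \\
2 & 3 & $\{3,6\}$ & $\{6\}$ & 1 & $+1$ \\
3 & 5 & $\{3,5,6\}$ & $\{5,6\}$ & 1 & $0$ \\
4 & 4 & $\{3,4,5,6\}$ & $\{3,4,5,6\}$ & 0 & $-1$ \\
5 & 1 & $\{1,3,4,5,6\}$ & $\{3,4,5,6\}$ & 1 & $+1$ \\
6 & 2 & $\{1,\ldots,6\}$ & $\{1,\ldots,6\}$ & 0 & $-1$ \\ \hline
\end{tabular}
\end{center}

\noindent Subjects are numbered by increasing base score and listed by decreasing expanded score. The statistic is $T_n=(y_3-y_4+y_1-y_2)/6$.

\end{document}
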